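# Dimension Reduction for Snowflakes of Doubling Sets with Optimal Dependence on the Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the snowflake dimension reduction problem, a set $X\subset\ell_2$ of doubling dimension $d$ must be mapped into $\mathbb R^k$ so that each distance $\|x-y\|$ becomes $\|x-y\|^\alpha$ up to a factor $1+\varepsilon$, where $0<\alpha<1$ is fixed. Gottlieb and Krauthgamer showed that $k=\tilde O(\varepsilon^{-4}d^2)$ suffices, and Bartal, Recht and Schulman improved this to $\tilde O(\varepsilon^{-3}d)$ in 2011. The correct dependence on $\varepsilon$ has remained unknown.

We show that $k=O(\varepsilon^{-2}d\log(2d))$ suffices, and that $\Omega(\varepsilon^{-2}d)$ is necessary once $d\ge C\log(1/\varepsilon)$. For every constant $d$ we go below the Johnson–Lindenstrauss exponent $2$. When $\alpha\le 1/2$, which includes the classical square root snowflake, the optimal dimension is $\Theta\big(\varepsilon^{-\frac{2d}{d+4\alpha}}\big)$, with no logarithmic factors. As applications, we determine the rank needed to approximate the distance matrix of a doubling Euclidean set with entrywise relative error, and the optimal Euclidean dimension for doubling ultrametrics.

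## 1 Introduction

We study how many coordinates are needed to represent a Euclidean data set of small intrinsic dimension. The *doubling dimension* of a metric space is the least $d$ such that every ball can be covered by $2^d$ balls of half the radius.

**Definition 1.1.** For $0<\alpha<1$, let $k_\alpha(d,\varepsilon)$ be the least $k$ such that every $X\subset\ell_2$ of doubling dimension at most $d$ admits a map $f:X\to\mathbb R^k$ with
$$\|x-y\|^\alpha\le\|f(x)-f(y)\|\le(1+\varepsilon)\|x-y\|^\alpha\qquad\text{for all }x,y\in X.$$
The metric $\|x-y\|^\alpha$ is called the *$\alpha$-snowflake* of $X$.

When the size of the data is measured by the number of points $N$, dimension reduction is fully understood. The Johnson–Lindenstrauss lemma [JL84] gives dimension $O(\varepsilon^{-2}\log N)$. Lower bounds were proved in [Alo03, LN17, AK17], and Jain [Jai26] recently matched them in the remaining range of parameters.

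Lang and Plaut [LP01] and Gupta, Krauthgamer and Lee [GKL03] asked whether dimension and distortion can instead be bounded in terms of $d$ alone. A recent preprint [Ope26] gives a negative answer. For snowflakes the answer is positive by Assouad's theorem [Ass83], and Gottlieb and Krauthgamer [GK11] showed that the distortion can be made arbitrarily close to $1$. Their bound is $k_\alpha(d,\varepsilon)=\tilde O(\varepsilon^{-4}d^2)$, where $\tilde O$ suppresses polylogarithmic factors. Such embeddings had earlier been known for the real line [Kah81, Tal92]. Bartal, Recht and Schulman [BRS11] obtained $\tilde O(\varepsilon^{-3}d)$, which to our knowledge is still the best bound. Extensions to $\ell_p$ appear in [BG14].

This leaves two questions. (1) Can the dependence $\varepsilon^{-2}$ of the Johnson–Lindenstrauss lemma be recovered? (2) What is the right dependence on $\varepsilon$ when $d$ is a constant?

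Throughout, $\alpha$ is a constant and $\varepsilon$ is small in terms of $\alpha$. When $d$ denotes a doubling dimension, $2^d\ge2$ is an integer.

| Parameters | Lower bound | Upper bound | Reference |
|---|---|---|---|
| all $d$ | | $\tilde O(\varepsilon^{-4}d^2)$ | [GK11] |
| all $d$ | | $\tilde O(\varepsilon^{-3}d)$ | [BRS11] |
| all $d$ | $\Omega(\varepsilon^{-2}d)$ if $d\ge C\log\frac1\varepsilon$ | $O(\varepsilon^{-2}d\log(2d))$ | Theorems 3.3, 4.3 |
| constant $d$, $\alpha\le\frac12$ | $\Omega\big(\varepsilon^{-\frac{2d}{d+4\alpha}}\big)$ | $O\big(\varepsilon^{-\frac{2d}{d+4\alpha}}\big)$ | Theorems 3.2, 5.3 |
| constant $d$, $\alpha>\frac12$ | $\Omega\big(\varepsilon^{-\frac{2d}{d+4\alpha}}\big)$ | $O\big(\varepsilon^{-\frac{2d}{d+4(1-\alpha)}}\big)$ | Theorems 3.2, 5.3 |

*Table 1: Earlier and new bounds on $k_\alpha(d,\varepsilon)$.*

### 1.1 Our Results

Table 1 lists our bounds. We first answer question (1) for every $\alpha$.

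**Theorem 1.2.** *For every $0<\alpha<1$, we have $k_\alpha(d,\varepsilon)=O(\varepsilon^{-2}d\log(2d))$. If $d\ge C\log(1/\varepsilon)$, then $k_\alpha(d,\varepsilon)=\Omega(\varepsilon^{-2}d)$. The constants depend only on $\alpha$.*

Next we answer question (2) for $\alpha\le1/2$. For larger $\alpha$ we still obtain an exponent below $2$, but our two bounds do not match.

**Theorem 1.3.** *Let $d$ be a constant and $\beta=\min\{\alpha,1-\alpha\}$. Then*
$$\Omega\big(\varepsilon^{-\frac{2d}{d+4\alpha}}\big)\le k_\alpha(d,\varepsilon)\le O\big(\varepsilon^{-\frac{2d}{d+4\beta}}\big).$$
*In particular, $k_{1/2}(d,\varepsilon)=\Theta\big(\varepsilon^{-\frac{2d}{d+2}}\big)$.*

The case $\alpha=1/2$ gives tight bounds for two problems that involve no snowflake.

**Theorem 1.4 (Informal).** *Let $d$ be a constant. In the worst case, approximating the distance matrix of a Euclidean set of doubling dimension $d$ with entrywise relative error $\varepsilon$ takes rank $\Theta\big(\varepsilon^{-\frac{2d}{d+2}}\big)$. Embedding an ultrametric of doubling dimension $d$ with distortion $1+\varepsilon$ takes $\Theta\big(\varepsilon^{-\frac{2d}{d+4}}\big)$ Euclidean dimensions.*

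### 1.2 Our Techniques

#### 1.2.1 Lower Bound

Both lower bounds adapt known arguments. For constant $d$, pairs of sibling leaves in a $2^d$-ary tree produce a matrix close to the identity, to which we apply the rank bound used by Alon [Alo03]. For large $d$, we check that the encoding argument of Larsen and Nelson [LN17] survives snowflaking.

#### 1.2.2 Upper Bound

As in [GK11, BRS11], we write the snowflake as a mixture of Gaussian kernels, following Schoenberg [Sch38]. The construction in [GK11] then embeds the clusters of padded partitions separately. Gluing the partitions and the scales costs additional factors of $1/\varepsilon$.

We instead cut the domain of the Gaussian feature functions along the Voronoi cells of a net. This is an orthogonal decomposition, so it introduces no error. Each point has almost all of its mass in nearby cells, whatever the ambient dimension. A single Gaussian matrix acts independently on different cells, and the local lemma makes it succeed everywhere. The local lemma was applied to doubling metrics in [GKL03, ABN08], and chaining along nets in [IN07].

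#### 1.2.3 Constant Doubling Dimension

With $k\approx L^d$ coordinates, a cell can be made exactly orthogonal to the cells of its own size within $L$ cell widths. It can also be represented exactly down to $1/L$ of its width. Errors then come only from components of relative norm about $L^{-\beta}$, so they have size about $L^{-2\beta}k^{-1/2}$. Treating most of a quantity exactly and sampling the small remainder is a principle familiar from the approximation of zonoids [BL88, Mat96].

Independent sampling would lose a factor $\sqrt{\log k}$. We avoid this by building each map through a random walk that freezes a constraint when it becomes tight, an idea of Lovett and Meka [LM15].

## 2 Preliminaries

**Notation.** We write $A\lesssim B$ for $A\le CB$. Constants depend only on $\alpha$ in Sections 2–4, and also on $d$ in Sections 5 and 6.

**Packing and Nets.** In doubling dimension $d$, a set with pairwise distances at least $r$ in a ball of radius $R\ge r$ has at most $(4R/r)^d$ points. Our upper bounds use only the following weaker property of $X$:
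$$\text{every }r\text{-separated subset of a ball of }X\text{ of radius }R\ge r\text{ has at most }(16R/r)^d\text{ points.}\tag{1}$$
This property passes to subsets. By a pointwise compactness argument we may therefore assume that $X$ is finite, so that $X\subset\mathbb R^D$ for some $D$.

For $i\in\mathbb Z$, let $N_i$ be a maximal $2^i$-separated subset of $X$, and let $x_i\in N_i$ be a point nearest to $x\in X$. Then $\|x-x_i\|<2^i$, and $x_i=x$ for all small $i$.

**Gaussian Features.** Let $\psi_s(x)\in L^2(\mathbb R^D)$ be the square root of the density of $N(x,s^2I)$. Then $\langle\psi_s(x),\psi_s(y)\rangle=\exp(-\|x-y\|^2/8s^2)$. Define
$$\Phi_j(x)=(\psi_s(x))_{2^{j-1}<s\le2^j}\in L^2\big(\mathbb R^D\times(2^{j-1},2^j],\ c_\alpha s^{2\alpha-1}\,dz\,ds\big).$$
By scaling, we can choose $c_\alpha$ so that
$$\sum_{j\in\mathbb Z}\|\Phi_j(x)-\Phi_j(y)\|^2=2c_\alpha\int_0^\infty\big(1-e^{-\|x-y\|^2/8s^2}\big)s^{2\alpha-1}\,ds=\|x-y\|^{2\alpha}.\tag{2}$$
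We also have
$$\|\Phi_j(x)\|\lesssim2^{\alpha j},\qquad\|\Phi_j(x)-\Phi_j(y)\|\lesssim2^{(\alpha-1)j}\|x-y\|.\tag{3}$$

Fix a finite set of scales $j$ that accounts for a $1-\varepsilon$ fraction of (2) for every pair in $X$, and discard the other scales. Let $\Phi=\bigoplus_j\Phi_j$ and $\Delta_{xy}=\Phi(x)-\Phi(y)$. After rescaling the map and $\varepsilon$, an upper bound follows from any linear map $T$ into $\mathbb R^k$ with
$$\big|\,\|T\Delta_{xy}\|^2-\|\Delta_{xy}\|^2\big|\lesssim\varepsilon\|x-y\|^{2\alpha}\qquad\text{for all }x,y\in X.\tag{4}$$

**Concentration.** Let $G$ have $k$ rows and independent $N(0,1/k)$ entries. The $\chi^2$ tail bound and polarization give
$$\Pr\big[|\langle Gv,Gw\rangle-\langle v,w\rangle|>\delta\|v\|\|w\|\big]\le4e^{-ck\min\{\delta,\delta^2\}}.\tag{5}$$
If $u$ is uniform on the unit sphere of an $m$-dimensional subspace, then
$$\mathbb E\,e^{\langle u,z\rangle}\le e^{\|z\|^2/2m}\qquad\text{for every }z.\tag{6}$$

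**Lemma 2.1** (Lovász local lemma, see [AS16]). *Consider finitely many events, each determined by a subset of a family of independent variables. Write $A\sim A'$ if two events share a variable. Suppose there are $z_A\in(0,1)$ with $\Pr[A]\le z_A\prod_{A'\sim A}(1-z_{A'})$ for all $A$. Then with positive probability none of the events occurs.*

## 3 Snowflake Embedding Lower Bound

We begin with a rank bound, which also holds for $\alpha=1$.

**Lemma 3.1.** *Let $0<\alpha\le1$ and $\varepsilon\le1/2$. There is a finite ultrametric $(X,\rho)$ of doubling dimension at most $d$, isometric to a subset of $\ell_2$, such that every matrix $M$ with $|M_{xy}-\rho(x,y)^{2\alpha}|\le\varepsilon\rho(x,y)^{2\alpha}$ has rank at least $\frac1{400}\varepsilon^{-\frac{2d}{d+4\alpha}}$.*

*Proof.* Let $L=\varepsilon^{-2/(d+4\alpha)}$ and choose $m$ with $L\le2^m<2L$. Let $X$ be the set of words of length $m+1$ over $\{1,\dots,2^d\}$. For distinct words put $\rho(x,y)=2^{-r}$, where $r$ is the length of their longest common prefix. Balls are sets of words with a given prefix, so the doubling dimension is at most $d$. Every finite ultrametric is isometric to a subset of $\ell_2$ [Lem85].

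For words $w,w'$ of length $m$, put
$$A_{ww'}=M_{w1,w'2}+M_{w2,w'1}-M_{w1,w'1}-M_{w2,w'2}.$$
This matrix has order $N=2^{dm}$ and rank at most that of $M$. With $\delta=2^{-2\alpha m}$, its diagonal entries lie in $[\delta,3\delta]$. If $w\ne w'$, the four distances involved are equal and at most $1$, so $|A_{ww'}|\le4\varepsilon$. Hence
$$\operatorname{rank}A\ge\frac{(\operatorname{tr}A)^2}{\|A\|_F^2}\ge\frac{N^2\delta^2}{9N\delta^2+16N^2\varepsilon^2}\ge\frac1{25}\min\Big\{N,\frac{\delta^2}{\varepsilon^2}\Big\}\ge\frac{L^d}{400}.\qquad\square$$

The matrix of squared distances of points in $\mathbb R^k$ has rank at most $k+2\le3k$. Applying the lemma with $3\varepsilon$ gives the following.

**Theorem 3.2.** $k_\alpha(d,\varepsilon)\gtrsim\varepsilon^{-\frac{2d}{d+4\alpha}}$.

For large $d$ we use the point sets of [LN17].

**Theorem 3.3.** *If $d\ge C\log(1/\varepsilon)$, then $k_\alpha(d,\varepsilon)\gtrsim\varepsilon^{-2}d$.*

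*Proof.* Let $k=k_\alpha(d,\varepsilon)$, $s=\lfloor(\alpha/200\varepsilon)^2\rfloor$ and $M=\lfloor2^{d/3}\rfloor$. By the assumption on $d$, we have $M\ge s^2$ and $M\ge\log(5/\varepsilon)$. For an $s$-element set $S\subset[M]$, let $y_S=\mathbf 1_S/\sqrt s$.

Take any sequence of $M^2$ such sets. The corresponding vectors, together with $0,e_1,\dots,e_M$, form a set of at most $2^d$ points, which has doubling dimension at most $d$. Let $f$ be its embedding into $\mathbb R^k$, with $f(0)=0$. By polarization, $\langle f(e_j),f(y_S)\rangle$ is within $6\varepsilon$ of $\kappa+\delta\mathbf 1_S(j)$, where
$$\kappa=1-2^{\alpha-1},\qquad\delta=2^{\alpha-1}\big(1-(1-s^{-1/2})^\alpha\big)\ge\frac{\alpha}{2\sqrt s}\ge100\varepsilon.$$

Round each $f(e_j)$ to a fixed $\varepsilon$-net of the ball of radius $2$, and let $A$ be the matrix with these rows. There are at most $(5/\varepsilon)^{kM}$ possible matrices. For each $S$ in the sequence, the range of $A$ contains a vector within $\ell_\infty$-distance $8\varepsilon$ of $\kappa\mathbf 1+\delta\mathbf 1_S$.

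For a fixed $A$, such vectors for distinct sets $S$ have pairwise $\ell_\infty$-distances in $[\delta-16\varepsilon,\delta+16\varepsilon]$. They lie in a space of dimension at most $k$, so by volume there are at most $4^k$ of them. Counting sequences gives
$$\binom Ms^{M^2}\le(5/\varepsilon)^{kM}\,4^{kM^2}.$$
Therefore $k\gtrsim s\log(M/s)\gtrsim\varepsilon^{-2}d$. $\square$

## 4 Snowflake Embedding Upper Bound

A *cell* $B$ of scale $j$ is the Voronoi region in $\mathbb R^D$ of a point $c_B\in N_j$. Let $\Phi_B(x)$ be the restriction of $\Phi_j(x)$ to $z\in B$, and let $H_B$ be the span of $\Phi_B(X)$. The spaces $H_B$, over all cells of all scales, are mutually orthogonal, and $\Phi=\sum_B\Phi_B$. Put
$$t_B(x)=1+\lfloor2^{-j}\|x-c_B\|\rfloor.$$
The next lemma says that this decomposition is local. Its constants do not depend on $D$ or $d$.

**Lemma 4.1.** *Let $B$ have scale $j$, let $x,y\in X$ satisfy $\|x-y\|\le4\cdot2^j$, and let $t=t_B(x)$. Then*
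$$\|\Phi_B(x)\|\lesssim2^{\alpha j}e^{-ct^2},\qquad\|\Phi_B(x)-\Phi_B(y)\|\lesssim2^{(\alpha-1)j}\|x-y\|\,e^{-ct^2}.$$

*Proof.* By scaling, take $j=0$, so that $1/2<s\le1$. By (3) we may assume $t>10$. Let $w$ lie on the segment $[x,y]$. Then $\|w-x_0\|\le5$ and $\|w-c_B\|\ge t-5$.

The cell $B$ lies in the halfspace $\{z:\|z-c_B\|\le\|z-x_0\|\}$, whose distance from $w$ is at least $(t-10)/2$. For a standard Gaussian vector $Z$ we get
$$\|\psi_s(w)\mathbf 1_B\|^2=\Pr[w+sZ\in B]\le e^{-(t-10)^2/8}.$$
This gives the first bound.

The derivative of $\psi_s(w)\mathbf 1_B$ with respect to $w$ in a unit direction $u$ has squared norm
$$\frac1{4s^2}\,\mathbb E\big[\langle Z,u\rangle^2\,\mathbf 1_B(w+sZ)\big]\lesssim\Pr[w+sZ\in B]^{1/2},$$
by the Cauchy–Schwarz inequality. Integrating along the segment gives the second bound. $\square$

Next we discretize differences. Fix $e\in\mathbb Z$. An *$e$-link* with *resolution* $i\le e$ and *base* $p\in N_i$ is one of the following functionals on maps $\varphi$ defined on $X$:

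- $\varphi\mapsto\varphi(p)-\varphi(q)$, where $q\in N_i\cup N_{i+1}$ and $0<\|p-q\|\le4\cdot2^i$;
- $\varphi\mapsto\varphi(p)$, allowed only when $i=e$.

By (1), at most $C^d$ links have a given resolution and base.

**Lemma 4.2.** *Let $2^l\le\|x-y\|<2^{l+1}$ and $e\in\mathbb Z$. The functional $\varphi\mapsto\varphi(x)-\varphi(y)$ is a signed sum of $e$-links, with at most two links for each resolution $i\le\min\{e,l\}$. Each link of resolution $i$ has its base within $2^i$ of $x$ or $y$.*

*Proof.* Let $r=\min\{e,l\}$. Write $\varphi(x)=\varphi(x_r)+\sum_{i<r}(\varphi(x_i)-\varphi(x_{i+1}))$, and likewise for $y$. The nonzero summands are links. If $e\le l$, the two leading terms are links as well. If $e>l$, their difference is zero or a link, because $\|x_l-y_l\|\le4\cdot2^l$. $\square$

We can now prove the general upper bound.

**Theorem 4.3.** $k_\alpha(d,\varepsilon)\lesssim\varepsilon^{-2}d\log(2d)$.

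*Proof.* Choose $R=Cd$ so that $\sum_{t>R}t(16t)^de^{-ct^2}\le1$.

**Pieces.** Let $\xi$ be a $j$-link with resolution $i$ and base $p$, and put $b=j-i$. We split $\xi\Phi_j$ into *pieces*.

- The core piece is the sum of $\xi\Phi_B$ over the cells of scale $j$ with $t_B(p)\le R$. We assign it the parameter $t=1$.
- Each remaining $\xi\Phi_B$ is a separate piece, with parameter $t=t_B(p)$.

Pieces carry their labels, so equal vectors may count as different pieces. By (3) and Lemma 4.1, every piece $v$ satisfies
$$\|v\|\lesssim2^{\alpha i-(1-\alpha)b}e^{-ct^2}.$$

A *triple* $(v,v',l)$ consists of two pieces and an integer $l$ of the form $\lfloor\log_2\|x-y\|\rfloor$ for some $x\neq y$ in $X$, such that $i,i'\le l$ and $\|p-p'\|\le4\cdot2^l$. Primed parameters refer to $v'$. There are finitely many triples. Put
$$a=l-i,\qquad a'=l-i',\qquad n=a+b+t+a'+b'+t'.$$

**The local lemma.** Let $G:\bigoplus_BH_B\to\mathbb R^k$ be Gaussian as in (5). Its restrictions to the spaces $H_B$ are independent. For each triple, consider the event
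$$|\langle Gv,Gv'\rangle-\langle v,v'\rangle|>\varepsilon n\|v\|\|v'\|.$$
It has probability at most $4e^{-ck\varepsilon^2n}$ and involves at most $2(16R)^d$ cells.

Fix a cell and the six parameters $a,b,t,a',b',t'$. By (1), at most $(CRt2^b)^d$ pieces $v$ involve this cell. Given $v$, the numbers $l,i',j'$ are determined, and there are at most $(Ct'2^{a'})^d$ choices for $v'$. The same count applies with $v$ and $v'$ exchanged.

Thus, for a suitable $\Lambda=(2d)^{Cd}\ge4$, each event involves at most $\Lambda$ cells, and each cell is involved in at most $\Lambda^n$ events with a given $n$. Assign $z_A=\Lambda^{-3n}$. Since $n\ge2$,
$$\sum_{A'\sim A}z_{A'}\le\Lambda\sum_{n\ge2}\Lambda^{-2n}\le\frac12.$$
For $k\ge C\varepsilon^{-2}\log\Lambda$ we have $\Pr[A]\le z_A/2$. Lemma 2.1 gives a map $G$ for which none of the events occurs.

**The error.** Let $2^l\le\|x-y\|<2^{l+1}$. Apply Lemma 4.2 with $e=j$ at each scale $j$. This writes $\Delta_{xy}$ as a signed sum of pieces, any two of which form a triple with $l$. By the choice of $R$, these pieces satisfy
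$$\sum_v(a+b+t)\|v\|\lesssim2^{\alpha l}\sum_{a,b\ge0}(a+b+1)2^{-\alpha a-(1-\alpha)b}\lesssim2^{\alpha l}.$$
Expanding the square, we obtain
$$\big|\,\|G\Delta_{xy}\|^2-\|\Delta_{xy}\|^2\big|\le\varepsilon\sum_{v,v'}n\|v\|\|v'\|\lesssim\varepsilon2^{2\alpha l},$$
which is (4). $\square$

## 5 Upper Bound in Constant Doubling Dimension

In this section $d>0$ is any real constant for which (1) holds, and $\beta=\min\{\alpha,1-\alpha\}$. We first show how to embed one cell. We then split the cells into levels, embed them in order, and bound the total error.

### 5.1 Basic Step: One Cell

The following lemma handles about $k$ constraints with error $O(k^{-1/2})$, which a union bound would not give.

**Lemma 5.1.** *Let $E$ be a finite-dimensional Euclidean space, and let $W\subset\mathbb R^k$ be a subspace of dimension at most $k/8$. Consider finitely many tests, each of which is a pair $(v,w)\in E\times E$ or a pair $(v,y)\in E\times\mathbb R^k$. Each test has a tolerance $\tau\ge1$, and $\sum e^{-\tau}\le k/16$.*

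*Then there is a linear map $T:E\to W^\perp$ such that, for tests of the two kinds respectively,*
$$|\langle Tv,Tw\rangle-\langle v,w\rangle|\le\frac{128\tau}{\sqrt k}\|v\|\|w\|,\qquad|\langle Tv,y\rangle|\le\frac{128\tau}{\sqrt k}\|v\|\|y\|.$$
*If $\dim E\le k/8$, then $T$ can also be taken to be an isometry.*

*Proof.* Discard tests that contain a zero vector, and normalize all vectors. By polarization, we replace a test $(v,w)$ by tests on the squared norms of $v+w$ and $v-w$, which we normalize in turn. Now $\sum e^{-\tau}\le k/8$.

Embed $E$ isometrically in some $\mathbb R^M$ so that all coordinates of all unit vectors of $E$ have absolute value at most $\eta$. This is possible for any $\eta>0$, by repeating and rescaling coordinates. We choose unit vectors $u_1,\dots,u_M\in\mathbb R^k$ in order and set $T_rv=\sum_{s\le r}v_su_s$. For the two kinds of test we track
$$Y_r=\|T_rv\|^2-\sum_{s\le r}v_s^2\qquad\text{or}\qquad Y_r=\langle T_rv,y\rangle.$$
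The increments are $2v_r\langle u_r,T_{r-1}v\rangle$ and $v_r\langle u_r,y\rangle$ respectively.

A test becomes *frozen* when $|Y_r|$ first reaches $\delta=64\tau/\sqrt k$. We abort if more than $k/4$ tests are frozen. Otherwise we choose $u_r$ uniformly among the unit vectors orthogonal to

- the subspace $W$;
- the vector $T_{r-1}v$ or $y$, according to its kind, of each frozen test;
- the subspace $T_{r-1}E$, if $\dim E\le k/8$.

The available subspace has dimension at least $k/2$. The value of a frozen test never changes again.

Before a norm test freezes, $\|T_{r-1}v\|^2\le1+\delta$. By (6), for both kinds of test and all real $\sigma$,
$$\mathbb E\big[e^{\sigma(Y_r-Y_{r-1})}\mid u_1,\dots,u_{r-1}\big]\le\exp\big(4\sigma^2v_r^2(1+\delta)/k\big).$$
Since $\sum_rv_r^2=1$, the maximal inequality for nonnegative supermartingales shows that a given test freezes with probability at most
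$$2\exp\Big(-\frac{k\delta^2}{16(1+\delta)}\Big)\le2e^{-2\tau}\le e^{-\tau}.$$
The expected number of frozen tests is therefore at most $k/8$, and some run does not abort.

Take $T=T_M$ from this run. Each increment has absolute value at most $2\eta\sqrt{1+\delta}$, which is at most $\delta$ for small $\eta$. Hence $|Y_M|\le2\delta$ for every test. If $\dim E\le k/8$, all increments $2v_r\langle u_r,T_{r-1}v\rangle$ vanish for every $v\in E$, so $T$ is an isometry. $\square$

### 5.2 Levels and Close Cells

Fix an integer $\lambda\ge1$. The final dimension will be $O(2^{\lambda d})$.

**Levels.** Let $B$ have scale $j$. For $h\ge1$, consider the vectors $\Phi_B(x_{j-h+t})$, where $x\in X$ and $t=t_B(x)\le h$. By (1), their number is
$$\lesssim\sum_{t\ge1}\big((t+1)2^{h-t}\big)^d\lesssim2^{hd}.$$
Let $F_0=\{0\}$, and let $F_h$ be spanned by $F_{h-1}$ and these vectors. Then $\dim F_h\lesssim2^{hd}$. For all $x\in X$ and $h\ge0$, Lemma 4.1 gives
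$$\operatorname{dist}(\Phi_B(x),F_h)\lesssim2^{\alpha j-h+t}e^{-ct^2},\qquad t=t_B(x).\tag{7}$$
When $t>h$, this follows by approximating with the zero vector.

For $0\le h<\lambda$, let $E_{B,h}$ be the orthogonal complement of $F_h$ in $F_{h+1}$. Let $E_{B,\lambda}$ be the orthogonal complement of $F_\lambda$ in $H_B$. Write $\varphi_{B,h}(x)$ for the projection of $\Phi_B(x)$ onto $E_{B,h}$. Its norm is at most the left side of (7).

**Pieces.** In this section, a *piece of level $h$ in $B$* is a vector $v=\xi\varphi_{B,h}$, where $\xi$ is a $(j-h)$-link. If $\xi$ has resolution $i$ and base $p$, put $b=j-h-i\ge0$ and $t=t_B(p)$. By (7) and Lemma 4.1,
$$\|v\|\lesssim2^{\alpha j-h-b+t}e^{-ct^2}\lesssim2^{\alpha i-(1-\alpha)(h+b)}\,t^{-d}\,2^{-10t}.\tag{8}$$

Order the cells by nonincreasing scale. Triples $(v,v',l)$ and the numbers $a,a'$ are defined as in Section 4. We now require in addition that the two pieces have the same level $h$, and that the cell $B'$ of $v'$ equals or precedes the cell $B$ of $v$.

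The *type* of the triple is $\theta=(h,a,b,t,a',b',t')$. For a given $B$, the number of triples of type $\theta$ is
$$\lesssim(t2^{h+b})^d\,(t'2^{a'})^d,\tag{9}$$
where the first factor counts $v$ and the second counts $v'$.

**Close cells.** Put
$$\gamma=\frac{\beta}{16(d+1)},\qquad\nu=\min\{h,\lambda-h\}.$$
Let $B$ have scale $j$, and let $B'$, of scale $j'=j+g$, equal or precede it. Put $m=\lambda-h-\gamma(\nu+g)$. We say that $B'$ is *close* to $B$ at level $h$ if
$$h<\lambda,\qquad m\ge0,\qquad\|c_B-c_{B'}\|\le2^{j'+m}.$$
For $h<\lambda$, every cell is close to itself. By (1),
$$\sum_{B'\text{ close to }B}\dim E_{B',h}\lesssim\sum_{g\ge0}2^{(m+h)d}\lesssim2^{(\lambda-\gamma\nu)d}.\tag{10}$$

Inner products between close cells will be preserved exactly. We call a triple *far* if $B'$ is not close to $B$. By (8), the size of a triple is governed by the exponent
$$\omega(\theta)=2(1-\alpha)h+\alpha(a+a')+(1-\alpha)(b+b')+10(t+t').$$
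The next lemma shows that far triples are small, and that they decay geometrically away from the two types
$$\theta_1=(\lambda,0,0,0,0,0,0),\qquad\theta_2=(0,\lambda,0,0,\lambda,0,0).$$
Let $n(\theta)$ be the $\ell_1$-distance from $\theta$ to the nearer of these.

**Lemma 5.2.** *The type of every far triple satisfies $\omega(\theta)\ge2\beta\lambda+\frac\beta2n(\theta)$.*

*Proof.* Let $r=t+t'\ge2$. We have
$$\|c_B-c_{B'}\|\le t2^j+4\cdot2^l+t'2^{j'}\le2^{2r+\max\{l,j'\}}.$$
Whichever condition for closeness fails, it follows that $m<2r+\max\{0,l-j'\}$. Since $l-j'=a'-b'-h$, this says
$$\lambda<\max\{h,\ a'-b'\}+\gamma(\nu+g)+2r,\qquad\text{where }g=a-a'+b'-b\ge0.\tag{11}$$

*Case 1: $h\ge a'-b'$.* Using $\nu\le\lambda-h$ and $g\le a+b'$ in (11), we get
$$\lambda-h\le2\gamma(a+b')+4r.$$
Also $2(1-\alpha)h\ge2\beta h\ge2\beta\lambda-(\lambda-h)$, because $2\beta\le1$. Therefore
$$\omega-2\beta\lambda\ge(\lambda-h)+(\beta-4\gamma)(a+a'+b+b')+2r\ge\frac\beta2\|\theta-\theta_1\|_1.$$

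*Case 2: $h<a'-b'$.* Put $\sigma=a'-b'-\lambda$. Then $a'=\lambda+\sigma+b'$ and $a=\lambda+\sigma+g+b$, so
$$\omega=2\alpha\lambda+2\alpha\sigma+\alpha g+2(1-\alpha)h+b+b'+10r.$$
By (11) and $\nu\le h$, we have $\sigma>-\gamma(h+g)-2r$. Hence $\sigma\ge|\sigma|-2\gamma(h+g)-4r$, and
$$\omega-2\alpha\lambda\ge2\alpha|\sigma|+(\beta-4\gamma)(g+h)+b+b'+2r.$$
Since $\|\theta-\theta_2\|_1\le2|\sigma|+g+h+2b+2b'+r$, the right side is at least $\frac\beta2\|\theta-\theta_2\|_1$. The claim follows because $\alpha\ge\beta$. $\square$

### 5.3 The Embedding

Each level gets its own block of
$$k_h=\big\lceil K2^{(\lambda-\gamma\nu)d}\big\rceil$$
coordinates, where $K$ is a large constant. The total dimension is $\sum_{h=0}^\lambda k_h\lesssim2^{\lambda d}$.

**Construction.** Fix $h$ and process the cells in order. We obtain $T_{B,h}:E_{B,h}\to\mathbb R^{k_h}$ from Lemma 5.1. The subspace $W$ is the sum of the ranges of $T_{B',h}$ over the earlier cells $B'$ close to $B$. We use the following tests.

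1. For each far triple $(v,v',l)$ of level $h$ with $v$ in $B$, we use the test $(v,v')$ if $B'=B$, and the test $(v,T_{B',h}v')$ otherwise. Its tolerance is $4(d+1)n(\theta)$.
2. For each piece $v$ of level $h$ in $B$, we use the test $(v,v)$ with tolerance $4(d+1)(b+t)$.

We check the hypotheses of the lemma; the implicit constants in this check do not depend on $K$. By (10), for large $K$ we have $\dim W\le k_h/8$, and also $\dim E_{B,h}\le k_h/8$ when $h<\lambda$.

Writing $n=n(\theta)$, every type satisfies
$$\nu\le n,\qquad b'+t'\le n,\qquad h+b+a'+t+t'\le\lambda+n.$$
By (9), the number of tests of type $\theta$ in item 1 is therefore $\lesssim2^{(\lambda+n)d}\le2^{2nd}k_h/K$. There are $O(n^6)$ types with a given $n$.

Since $h\le\lambda-\nu$, the number of tests in item 2 with given $b,t$ is $\lesssim2^{(b+t)d}k_h/K$. Summing over both items gives $\sum e^{-\tau}\lesssim k_h/K$, which is at most $k_h/16$ for large $K$.

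Let $T$ be the linear map that acts on each $E_{B,h}$ by $T_{B,h}$, with values in the block of level $h$.

**Error of one pair of pieces.** Pieces of different levels are orthogonal both before and after applying $T$. The same is true for pieces of one level in distinct close cells. For $h<\lambda$, the map $T_{B,h}$ is an isometry. So only far triples contribute an error.

Item 2 gives $\|Tv'\|\lesssim(b'+t')\|v'\|$. Together with item 1 and $\nu\le n$, this shows that every far triple satisfies
$$|\langle Tv,Tv'\rangle-\langle v,v'\rangle|\lesssim\frac{n^2}{\sqrt{k_h}}\|v\|\|v'\|\lesssim2^{-\lambda d/2}\,n^2\,2^{\beta n/32}\,\|v\|\|v'\|.\tag{12}$$

**Total error.** Let $2^l\le\|x-y\|<2^{l+1}$. For each scale $j$ and level $h$, apply Lemma 4.2 with $e=j-h$ to all the maps $\varphi_{B,h}$ of that scale. This writes $\Delta_{xy}$ as a signed sum of pieces. Any two of them of the same level, suitably ordered, form a triple with $l$.

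For given $(h,a,b,t)$, the sum contains $O(t^d)$ pieces. Indeed, $i$ and $j$ are determined, there are at most two links, and there are $O(t^d)$ cells for each link. By (8), the products $\|v\|\|v'\|$ over the pairs of type $\theta$ add up to $O(2^{2\alpha l-\omega(\theta)})$. Combining (12) with Lemma 5.2, we obtain
$$\big|\,\|T\Delta_{xy}\|^2-\|\Delta_{xy}\|^2\big|\lesssim2^{2\alpha l}\,2^{-(d/2+2\beta)\lambda}\sum_{n\ge1}n^82^{-\beta n/4}\lesssim2^{-(d/2+2\beta)\lambda}\|x-y\|^{2\alpha}.$$

Take the least $\lambda$ with $2^{-(d/2+2\beta)\lambda}\le\varepsilon$. Then (4) holds in dimension $O(2^{\lambda d})$, and we have proved the following theorem.

**Theorem 5.3.** *Let $d>0$ and $0<\alpha<1$ be constants. If $X\subset\ell_2$ satisfies (1), then its $\alpha$-snowflake embeds with distortion $1+\varepsilon$ into $\mathbb R^k$ with $k=O\big(\varepsilon^{-\frac{2d}{d+4\beta}}\big)$.*

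Theorems 3.3 and 4.3 give Theorem 1.2, and Theorems 3.2 and 5.3 give Theorem 1.3.

## 6 Distance Matrices and Ultrametrics

Both applications use Theorem 5.3 with $\alpha=1/2$.

**Theorem 6.1.** *Let $d$ be a constant. For every finite $X\subset\ell_2$ of doubling dimension at most $d$, there is a matrix $M$ of rank $O\big(\varepsilon^{-\frac{2d}{d+2}}\big)$ with $\big|M_{xy}-\|x-y\|\big|\le\varepsilon\|x-y\|$ for all $x,y\in X$. This bound is optimal up to a constant factor.*

*Proof.* Let $f$ embed the $\frac12$-snowflake of $X$ into $\mathbb R^k$ with distortion $1+\varepsilon/3$. Then $M_{xy}=\|f(x)-f(y)\|^2$ has the required accuracy and rank at most $k+2$. The lower bound is Lemma 3.1 with $\alpha=1/2$. $\square$

For ultrametrics we use the observation of [GK11] that an ultrametric is the $\frac12$-snowflake of its square.

**Theorem 6.2.** *Let $d$ be a constant. Every ultrametric $(X,\rho)$ of doubling dimension at most $d$ embeds with distortion $1+\varepsilon$ into $\mathbb R^k$ with $k=O\big(\varepsilon^{-\frac{2d}{d+4}}\big)$. This bound is optimal up to a constant factor.*

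*Proof.* The function $\rho^2$ is an ultrametric, so its finite subsets are Euclidean [Lem85]. It satisfies (1) with $d/2$ in place of $d$, since $(4\sqrt{R/r})^d=(16R/r)^{d/2}$. Theorem 5.3 with $\alpha=1/2$ and compactness give the upper bound. The lower bound follows from Lemma 3.1 with $\alpha=1$, applied to the matrix of squared distances of the image. $\square$

**Closing Remarks.** Two gaps remain. We do not know whether the factor $\log(2d)$ in Theorem 4.3 is necessary. For constant $d$ and $\alpha>1/2$, we have not determined the exponent of $\varepsilon$. In that range our error is dominated by the types near $\theta_1$, which come from scales much larger than the distance being measured.
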